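# Instantons, Monopole Loops and the Rigidity of the Faddeev-Niemi Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which $SU(2)$ instantons can be written in the Faddeev-Niemi form. If an instanton with $|\nu|\ge2$ has this form on any open set, it is a conformal image of Witten's axially symmetric solution, and the unit vector field is the hedgehog. Such solutions account for $2|\nu|+9$ of the $8|\nu|-3$ moduli. We also prove the relation $\nu=\sum_i m_i\Phi_i/(2\pi)$ for any number of monopole loops when the sigma model action is finite. For instantons there is exactly one loop, it is a round circle of charge $m=\pm1$, and its flux is $\Phi=2\pi m\nu$.

## 1. Introduction

Faddeev and Niemi (FN) proposed [1] that the on-shell $SU(2)$ Yang-Mills field can be parametrized as

$$
\mathbf A=C\,\mathbf n+(1+\sigma)\,d\mathbf n\times\mathbf n+\rho\,d\mathbf n . \tag{1.1}
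$$

Here $\mathbf n$ is a unit iso-vector, $C$ is a $U(1)$ gauge field, and $\rho,\sigma$ are real scalars. We write $A=A^aT^a$ and $n=n^aT^a$ with $T^a=\tau^a/(2i)$. The singularities of $\mathbf n$ are the monopoles of the resulting effective theory.

Monopoles have been related to the instanton number $\nu$ for static fields [2], in the Polyakov gauge [3], and in general Abelian gauges through a Hopf invariant [4]. Flux formulas for dyon loops in Higgsed theories have been given recently [5]. For the decomposition (1.1), Tsurumaru, Tsutsui and Fujii [6] obtained $\nu=m\Phi/(2\pi)$, where $m$ is the charge of a monopole loop and $\Phi$ is the quantized flux of $C$ through it.

The argument of [6] assumes that the decomposition exists and that the gauge field determines $\mathbf n$. It treats one loop, at which $\mathbf n$ has a directional limit, and outlines the case without a limit. It does not say which instantons meet these assumptions, or how $\nu$ is shared between $m$ and $\Phi$. Witten's solutions [7] are known to have the form (1.1) [8]. It is also known that the equations of motion of the FN variables have solutions which violate the Yang-Mills equations [9]. To our knowledge, the converse question of which instantons the FN variables can reach has remained open.

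In this paper we answer it. By an instanton we mean a smooth (anti-)self-dual field on $S^4$ with $k=|\nu|\ge1$.

**(A)** *Suppose that an instanton with $k\ge2$ takes the form (1.1), in some gauge and with smooth $\mathbf n$, on some non-empty open set. Then a conformal transformation and a gauge transformation bring it to Witten's form, with $\mathbf n=\pm\vec x/r$. The instantons with this property form a family of dimension $2k+9$.*

All instantons with $k\le2$ are of Witten's type. For $k\ge3$ the family has codimension $6(k-2)$ in the moduli space, so a generic instanton has no FN decomposition, even locally.

For the flux formula we consider smooth fields, not necessarily self-dual, given by potentials $A_j$ on patches of $S^4$. We call such a configuration *admissible* if three conditions hold.

- The patches share one field $\mathbf n$, which is smooth off finitely many disjoint smooth loops $\gamma_i$ and has degree $m_i\neq0$ on a small sphere linking $\gamma_i$.
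- Off the loops, each $A_j$ has the form (1.1) and the transition functions commute with $n$.
- The sigma model action $\int_{S^4}|\partial\mathbf n|^2$ is finite.

This is the setting of [6], with any number of loops and with finite action in place of the directional limit.

**(B)** *For an admissible configuration, the flux $\Phi_i$ through each loop is a multiple of $2\pi$, and*

$$
\nu=\sum_i m_i\,\frac{\Phi_i}{2\pi}. \tag{1.2}
$$

**(C)** *For an admissible instanton there is exactly one loop. It is a round circle, and*

$$
m=\pm1,\qquad \Phi=2\pi m\,\nu. \tag{1.3}
$$

Sections 2 to 4 prove (A), which is the main result. Section 5 proves (B) and (C). An algebro-geometric lemma is deferred to the Appendix.

## 2. Instanton and null rays

We first turn (1.1) into a gauge invariant condition and show that it defines a family of complex null rays. The orientation is chosen so that $F$ is self-dual.

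Let $\langle\,,\rangle$ be the invariant skew form on the fundamental representation. Take a local eigenvector $\xi$ of $n$, complete it to a frame with $\langle\xi,\eta\rangle=1$, and write

$$
D\xi=a\,\xi+W\eta,\qquad G:=\langle\xi,F\xi\rangle=dW-2a\wedge W. \tag{2.1}
$$

The one-form $W$ is a complex component of $D\mathbf n$, and (1.1) gives $D\mathbf n=-\sigma\,d\mathbf n+\rho\,d\mathbf n\times\mathbf n$. Hence $W$ is a function times the differential of a stereographic coordinate of $\mathbf n$, and

$$
W\wedge dW=W\wedge G=0. \tag{2.2}
$$

This is the only consequence of (1.1) needed for (A). It is unaffected by rescaling $\xi$.

The form $G$ cannot vanish on an open set. If it did, we would have $F=F^{\parallel}n$ there, and the Bianchi identity would give $F^\parallel\wedge D\mathbf n=0$. A non-zero real self-dual two-form is non-degenerate, so $D\mathbf n=0$ wherever $F\neq0$. By analyticity the instanton would be Abelian on $S^4$, which forces $\nu=0$. We may therefore work on an open set where $G\neq0$ and $W\neq0$.

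Next we recall the ADHM construction [10]. Put $V=\mathbb C^4$ and $H=\mathbb C^k$, and let $N=\mathbb C^{2k+2}$ carry a symplectic form $\langle\,,\rangle$. Every instanton is described by maps $\Delta(z):H\to N$, linear in $z\in V$ and injective for $z\ne0$, such that

$$
\langle\Delta(z)h,\Delta(z')h'\rangle=h^TK(z\wedge z')\,h'. \tag{2.3}
$$

Here $K$ is a linear map from $\Lambda^2V$ to symmetric $k\times k$ matrices.

Points of complexified spacetime are lines $L$ in $\mathbb P^3=\mathbb P(V)$, or equivalently null directions in $\Lambda^2V$. The latter space has a real form of signature $(5,1)$, whose null directions are the points of $S^4$. The map $K$ is real, and it is positive definite on the future null cone. The real lines fill $\mathbb P^3$, and every plane contains one of them. Where $K(L)$ is invertible, the fibre $E_L$ of the gauge bundle is the symplectic complement of all $\Delta(z)H$ with $z\in L$. The derivative $D$ is $d$ followed by the projection $\Pi$ onto this fibre.

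Choose a basis $e^i,e_A$ of $V$, with $i,A=0,1$. The point $x$ is the line spanned by $z^i=e^i+x^{Ai}e_A$. Put $K=K(z^0\wedge z^1)$, $\Delta^i=\Delta(z^i)$, $b_A=\Delta(e_A)$ and $\psi_A(\xi)=\langle b_A,\xi\rangle\in\mathbb C^k$. Then

$$
\Pi v=v+\Delta^0K^{-1}\langle\Delta^1,v\rangle-\Delta^1K^{-1}\langle\Delta^0,v\rangle,\qquad
\partial_{A0}K=\langle b_A,\Delta^1\rangle,\qquad \partial_{A1}K=-\langle b_A,\Delta^0\rangle. \tag{2.4}
$$

Differentiating $\langle\Delta^i,\xi\rangle=0$ gives $[D_{Ai},D_{Bi}]=0$ for each $i$, together with

$$
\phi_{AB}(\xi',\xi):=\langle\xi',[D_{A0},D_{B1}]\xi\rangle=2\,\psi_{(A}(\xi')^TK^{-1}\psi_{B)}(\xi), \tag{2.5}
$$

$$
\partial_{Ai}\psi_B(\xi)=\psi_B(D_{Ai}\xi)-(\partial_{Bi}K)\,K^{-1}\psi_A(\xi). \tag{2.6}
$$

The Bianchi identity says that $D_{Ai}\phi_{BC}$ is symmetric in $A,B,C$.

The lines through a point $z$ form an $\alpha$-plane, and the lines in a plane form a $\beta$-plane. The connection is flat on $\alpha$-planes. Explicitly, for $\xi_0\in(\Delta(z)H)^\perp$ the section

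$$
\hat\xi_0(z\wedge y)=\xi_0+\Delta(z)\,K(z\wedge y)^{-1}\chi_{\xi_0}(y),\qquad \chi_{\xi_0}(y):=\langle\Delta(y),\xi_0\rangle, \tag{2.7}
$$

is parallel as $y$ varies, because its derivative lies in $\Delta(z)H$. In particular, parallel transport along a null line is rational.

By (2.2), $G$ is decomposable, so that $G\wedge G=0$. This is a quartic equation for the direction of $\xi$, with coefficients rational in $x$. It is trivial only if $F^a\wedge F^b\propto\delta^{ab}$ everywhere.

That case is classical [11]. The $F^a$ then form an orthonormal frame of self-dual forms for a metric $\Omega^2dx^2$, with $|F|^2\propto\Omega^4$. The Bianchi identity makes $A$ the Levi-Civita connection on these forms, and self-duality makes the metric Einstein. Hence $\Omega^{-1}=c_0+c_1\cdot x+c_2x^2$. Analyticity and finite action force the round metric, so $k=1$.

From now until Section 5 we assume $k\ge2$. On a smaller open set $\xi$ is then an algebraic function of $x$, and (2.2) continues to a connected complex neighbourhood.

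Since $G$ is decomposable and $W\wedge G=0$, after a rotation of the axes we have

$$
\phi_{AB}(\xi,\xi)=P\,o_Ao_B,\qquad W=W_{11}\,o_A\pi_i\,dx^{Ai},\qquad o_A=(-\mu,1),\quad \pi_i=(-\lambda,1),
$$

with $P\ne0$ and $W_{11}\neq0$. Put $o^A=(1,\mu)$. The kernel of $W$ is spanned by

$$
\ell=o^A(\partial_{A0}+\lambda\partial_{A1}),\qquad \ell_\alpha=\partial_{10}+\lambda\partial_{11},\qquad \ell_\beta=o^A\partial_{A1}.
$$

By (2.2) this kernel is closed under brackets. The $\partial_{11}$ components of the three brackets give $\ell\mu=\ell\lambda=0$ and $\ell_\alpha\mu=\ell_\beta\lambda$. Thus the integral curves of $\ell$ are straight null rays. Define their expansion and their two shears by

$$
\Theta=\ell_\alpha\mu=\ell_\beta\lambda,\qquad \kappa=\ell_\beta\mu,\qquad \tilde\kappa=\ell_\alpha\lambda .
$$

Then $[\ell,\ell_\alpha]=-\Theta\ell_\alpha-\tilde\kappa\ell_\beta$ and $[\ell,\ell_\beta]=-\kappa\ell_\alpha-\Theta\ell_\beta$. Applying these to $\mu$ and $\lambda$ yields the Sachs equations [12],

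$$
\ell B=-B^2,\qquad B=\begin{pmatrix}\Theta&\tilde\kappa\\ \kappa&\Theta\end{pmatrix}. \tag{2.8}
$$

The Bianchi identity gives $D_\ell\phi_{11}=o^AD_{\ell_\alpha}\phi_{A1}$ and $o^AD_{\ell_\beta}\phi_{A1}=o^Ao^BD_{11}\phi_{AB}$. Evaluating both on $(\xi,\xi)$, we find

$$
\ell P-2a(\ell)P=-\Theta P,\qquad \kappa P=2W_{11}Q,\qquad Q:=o^Ao^B\phi_{AB}(\xi,\eta). \tag{2.9}
$$

## 3. Vanishing of the shear

We now show that $\kappa=0$. The conclusion resembles the Goldberg-Sachs theorem [12], but the proof uses the global nature of the instanton. There are two steps: first $\kappa\tilde\kappa=0$, and then the exclusion of $\tilde\kappa=0$, $\kappa\ne0$.

Follow a ray $x+s\ell$, with $\xi$ normalized to be parallel along it. By (2.8), $B(s)=B(0)(1+sB(0))^{-1}$, so $2\Theta(s)=\frac{d}{ds}\log\det(1+sB(0))$. The first equation of (2.9) then integrates to

$$
P(s)^2\left[(1+s\Theta(0))^2-s^2\kappa(0)\tilde\kappa(0)\right]=P(0)^2 .
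$$

By (2.5) and (2.7), $P(s)$ is rational. The bracket must therefore be a perfect square, which means $\kappa\tilde\kappa=0$. By analyticity, one of the two shears vanishes identically.

Suppose that $\tilde\kappa=0$ and $\kappa\not\equiv0$. Then $\lambda$ is constant along $\ell$ and $\ell_\alpha$, so these fields are tangent to a foliation by $\alpha$-planes. The plane through $x$ belongs to the point $z=z^1-\lambda z^0$. Modulo the line of $x$, we have $\ell_\beta z=o^Ae_A$ and $\partial_{11}z=e_1$. Hence $z$ sweeps out a surface $\Sigma\subset\mathbb P^3$ transverse to that line. This surface is algebraic because $\xi$ is.

A first integral $w$ of $W$ is constant on the $\alpha$-planes, so it is a function on $\Sigma$. Complete it to coordinates $(\tau,w)$, and write $z=(1,\vec z(\tau,w))$ in a suitable basis of $V$.

The curves $w=\text{const}$ on $\Sigma$ are not all straight. Otherwise each leaf of $W$ would consist of the lines meeting a fixed line, and would be a union of $\beta$-planes. The only $\beta$-plane tangent to $\ker W$ is spanned by $\ell$ and $\ell_\beta$, so we would have $\kappa=0$.

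A point of spacetime is now a line $z\wedge y$, where

$$
y=(0,\vec y),\qquad \vec y=s\,\vec z_\tau+\zeta\,\vec z_w+\vec e
$$

and $\vec e$ is a fixed vector transverse to $\Sigma$. The direction of $\xi$ is parallel on the $\alpha$-planes. We may thus take the frame $\xi,\eta$ in the form (2.7), with $\xi_0,\eta_0$ depending only on $(\tau,w)$.

In this frame the connection has no components along $y$. For a variation $\delta z$ at fixed $y$, differentiating (2.7) gives

$$
\langle\hat\xi_0,\delta\hat\eta_0\rangle=\langle\xi_0,\delta\eta_0\rangle-\Big(\delta z\cdot\frac{\partial}{\partial y}\Big)\left[\chi_{\xi_0}(y)^TK(z\wedge y)^{-1}\chi_{\eta_0}(y)\right], \tag{3.1}
$$

and likewise for the other matrix elements. The bracket is the usual K-matrix potential of a self-dual field [13]. Hence the matrices

$$
A_\tau=\begin{pmatrix}a_\tau&g_\tau\\0&-a_\tau\end{pmatrix},\qquad A_w=\begin{pmatrix}a_w&g_w\\ f&-a_w\end{pmatrix},\qquad W=f\,dw,
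$$

are rational and homogeneous of degree zero in $y$, and they satisfy

$$
\partial_sA_w=\partial_\zeta A_\tau. \tag{3.2}
$$

Let $\nabla_\tau,\nabla_w$ denote derivatives at fixed direction of $y$. The lines through a fixed $y$ form an $\alpha$-plane, on which the connection is flat. Therefore

$$
\nabla_\tau f=2a_\tau f,\qquad fg_\tau=\nabla_wa_\tau-\nabla_\tau a_w,\qquad
\nabla_\tau g_w-\nabla_wg_\tau+2(a_\tau g_w-a_wg_\tau)=0. \tag{3.3}
$$

Write $\vec z_{\tau\tau}=c_1\vec z_\tau+c_2\vec z_w+c_3\vec e$ and $\omega(\zeta)=c_3\zeta-c_2$, and let a prime denote $\partial_\zeta$. Requiring the direction of $\vec y$ to stay fixed gives

$$
\nabla_\tau=s\,\omega\,\partial_\zeta+s^2\omega'\,\partial_s+\cdots,
$$

where the omitted terms do not raise the degree of a polynomial in $s$. Similarly, $\nabla_w$ raises this degree by at most one. Since the curves are not all straight, $\omega\not\equiv0$ at generic $(\tau,w)$.

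By (3.2), $f$ is independent of $s$. Using (3.2) and the first two equations of (3.3) in turn, we find that all the entries are polynomials in $s$:

$$
a_\tau=2q\,s+\cdots,\qquad a_w=q's^2+\cdots,\qquad g_\tau=4R\,s^3+\cdots,\qquad g_w=R's^4+\cdots .
$$

Here $f,q,R$ are rational in $\zeta$, and the dots stand for lower powers of $s$. The coefficients of $s$, $s^3$ and $s^5$ in the three equations (3.3) are

$$
\omega f'=4qf,\qquad (\omega q)''=-4fR,\qquad \omega R''+4\omega'R'+4qR'-8q'R=0. \tag{3.4}
$$

We also need the behaviour at large $\zeta$. As $\zeta\to\infty$ with $s/\zeta$ fixed, the line $z\wedge y$ becomes tangent to $\Sigma$. The Appendix shows that $K$ is invertible on a generic tangent line. By (3.1), $A_\tau$ stays bounded in this limit for generic $(\tau,w)$ and generic $s/\zeta$. Each power of $s$ must then be bounded separately, so

$$
q=O(\zeta^{-1}),\qquad R=O(\zeta^{-3}). \tag{3.5}
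$$

The system (3.4) can be integrated. The function $I=q'^2+fR'$ obeys $\omega I'=-4\omega'I$, so $I=c\,\omega^{-4}$ with $c$ constant. The first two equations give $fR'=-\frac14(\omega q)'''+q(\omega q)''/\omega$. Substituting this in $I$, we obtain

$$
J''=4\omega I=\frac{4c}{\omega^3},\qquad J:=\omega\,(2q^2-\omega q'+\omega'q).
$$

If $\omega'=0$, then $J$ is a polynomial which tends to zero by (3.5), so $J=0$. If $\omega'\ne0$, then $q=\omega f'/(4f)$ is regular at the zero of $\omega$, and $J$ vanishes there. This forces $c=0$, so $J$ is linear. It is also bounded by (3.5), and again $J=0$.

If $q\not\equiv0$, the equation $J=0$ reads $(\omega/q)'=-2$. Hence

$$
q=-\frac{\omega}{2(\zeta-\zeta_1)},\qquad f\propto\frac1{(\zeta-\zeta_1)^2}.
$$

The first condition in (3.5) requires $\omega'=0$. But then (3.4) makes $R$ a non-zero multiple of $(\zeta-\zeta_1)^{-1}$, which violates the second condition.

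Thus $q=0$, and $f$ is independent of both $s$ and $\zeta$. Together with the first equation of (3.3), this gives $G=(df-2af)\wedge dw=0$, which was excluded in Section 2. We conclude that $\kappa=0$, and by (2.9) that $Q=0$.

## 4. Axial symmetry

It remains to convert $\kappa=Q=0$ into a symmetry. We do this by showing that $K$ has a three-dimensional kernel. The end of the argument is a real counterpart of known characterizations of special 't Hooft bundles [14], which we shall not need to use.

Fix a point and choose a basis of $H$ in which $K=1$ there. Put

$$
X=\ell K,\qquad Z=\ell_\beta K,\qquad u=o^A\psi_A(\xi),\qquad \tilde u=o^A\psi_A(\eta),\qquad b=o^Ab_A .
$$

We compute $\langle b,\Pi b\rangle$ in two ways: from (2.4) with $\langle b,b\rangle=0$, and from $\Pi v=\xi\langle v,\eta\rangle-\eta\langle v,\xi\rangle$. The result is the complex ADHM equation

$$
[Z,X]=u\tilde u^T-\tilde uu^T. \tag{4.1}
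$$

As usual [15], *the vectors $u,\tilde u$ generate $H$ under $X$ and $Z$*. Otherwise the orthogonal complement of the subspace they generate would be non-zero and invariant. By (4.1), $X$ and $Z$ would commute on it and have a common eigenvector $h$. Then $\Pi bh=0$, and (2.4) would give $\Delta(z)h=0$ for some $z\neq0$.

We next show that $u=0$. Since $\ell\mu=\ell_\beta\mu=0$, the fields $\ell,\ell_\beta$ are tangent to $\beta$-planes, on which the direction of $\xi$ is parallel. Move along a straight line in such a plane, with tangent $c_1\ell+c_2\ell_\beta$ and with a parallel frame. With $M=c_1X+c_2Z$ we have $K(s)=1+sM$, and (2.6) gives $u(s)=(1+sM)^{-1}u$ and $\tilde u(s)=(1+sM)^{-1}\tilde u$.

Along the line, $o^Ao^B\phi_{AB}(\xi,\cdot)=0$ because $Q=0$. By (2.5) this says $u^T(1+sM)^{-3}v=0$ for $v=u,\tilde u$, so

$$
u^T(c_1X+c_2Z)^j\,v=0\qquad\text{for all }j,\ c_1,\ c_2. \tag{4.2}
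$$

We claim that $u^Tp\,v=0$ for every word $p$ in $X$ and $Z$, and argue by induction on its length. By (4.1), exchanging two adjacent letters changes $u^Tp\,v$ by terms containing a factor $u^Tp_1u$ or $u^Tp_1\tilde u$, with $p_1$ shorter than $p$. These vanish, so $u^Tp\,v$ depends only on the numbers of letters $X$ and $Z$. It is then zero by (4.2). Thus $u$ is orthogonal to all of $H$, and $u=0$.

The equation $o^A\psi_A(\xi)=0$ holds at every point, so we may differentiate it along $\ell_\alpha$ and $\partial_{11}$. With $\psi=\psi_1(\xi)$, equation (2.6) gives

$$
X\psi=\Theta\psi,\qquad W_{11}\tilde u=Z\psi-(\partial_{11}\mu)\,\psi .
$$

Now $X$ and $Z$ commute by (4.1). Hence the kernel of $X-\Theta$ is invariant under both and contains $\tilde u$. It must be all of $H$, and we arrive at the matrix identity

$$
\ell K=\Theta K. \tag{4.3}
$$

Let $\mathcal N\subset\Lambda^2V$ be the kernel of the linear map $K$, and put $L=z^0\wedge z^1$. Equation (4.3) says that $Y=\ell L-\Theta L$ lies in $\mathcal N$. This vector is non-zero, null and orthogonal to $L$, since $L$ and $\ell L$ span a null ray.

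The space $\mathcal N$ is defined over the reals. Its real vectors are spacelike, because $K$ is definite on real null and timelike vectors. If $\dim\mathcal N\le2$, it would contain at most two null directions. One fixed vector would then be orthogonal to $L$ for an open set of points, which is impossible.

If $\dim\mathcal N\ge4$, the image of $K$ would be spanned by two real matrices, one of them positive definite, and could be diagonalized. Each diagonal entry would be a timelike covector, that is, a non-degenerate two-form on $V$. The form (2.3) on $V\otimes H$ would then have rank $4k$, which exceeds $2k+2$. Therefore $\dim\mathcal N=3$.

The real null directions orthogonal to $\mathcal N$ form a round circle. Send it to the time axis by a conformal transformation. Then $\mathcal N$ consists of the spatial directions, and with $r=|\vec x|$,

$$
K=K_0+tK_1+(t^2+r^2)K_2 .
$$

So $K$ is invariant under the group $SU(2)$ of spatial rotations acting on $V$.

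The spaces $\Delta(z)H$ span $N$, since a vector orthogonal to all of them would be a parallel section. Thus $N$ is the quotient of $V\otimes H$ by the radical of (2.3). It follows that $SU(2)$ acts on $N$ and preserves the instanton. The element $-1$ acts as $-1$, so the fibre over a point of the axis is the fundamental representation. In the radial gauge about that point, the potential is invariant under simultaneous rotations of space and isospace. This is Witten's ansatz [7].

The field $\mathbf n$ is determined as well. At a real point off the circle, $\mathcal N\cap L^\perp$ contains exactly two null directions, and $Y$ is one of them. It fixes $o^A$, and then $u=0$, $\tilde u\neq0$ fix the direction of $\xi$. These data are invariant under the rotations which fix the point, so $\mathbf n=\pm\vec x/r$ in Witten's gauge. The argument applies in every open subset of the original domain, and by continuity the conclusion holds throughout it.

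Conversely, Witten's ansatz has the form (1.1) [8]. Its self-dual solutions with a given axis depend on $2k$ parameters [7,16]. The axis is determined by $\mathcal N$, and circles in $S^4$ depend on nine parameters. This proves (A).

The proof also gives a finite test: *an instanton has an FN decomposition if and only if the image of $K$ has dimension at most three.* For $k\le2$ this is automatic.

## 5. Flux quantization

We now prove (B). As in [6], the key fact is that the potential has no component along a monopole loop. We derive it from the finiteness of the action.

Use coordinates $(\vec x,t)$ in which the loop is $r=|\vec x|=0$, and let $m\ne0$ be its charge. By Sard's theorem and the coarea formula, the level set $\mathbf n=\mathbf v$ is a smooth surface of finite area for almost every $\mathbf v\in S^2$. For almost every $\epsilon$, it meets the tube $r=\epsilon$ in a closed curve $c_\epsilon$ homologous to $m$ times the loop. The lengths $|c_\epsilon|$ are integrable in $\epsilon$, so $\epsilon|c_\epsilon|\to0$ along some sequence.

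Take a constant iso-vector $\mathbf e\perp\mathbf v$ and a test function $\varphi(t)$ supported in one patch. By (1.1), $\mathbf e\cdot\mathbf A$ vanishes along $c_\epsilon$. Since $\mathbf A$ is smooth,

$$
\varphi\,\mathbf e\cdot\mathbf A=\varphi\,\mathbf e\cdot\mathbf A_t(0,t)\,dt+d\big(\varphi\,\mathbf e\cdot\mathbf A_j(0,t)\,x^j\big)+O(r).
$$

Integration over $c_\epsilon$ gives $m\int\varphi\,\mathbf e\cdot\mathbf A_t(0,t)\,dt=O(\epsilon|c_\epsilon|)$, so this integral is zero. Using two non-collinear values of $\mathbf v$, we obtain

$$
\mathbf A_t=0\qquad\text{on the loop}. \tag{5.1}
$$

Next we compare two gauges. Recall that $U=\exp(\theta n)$ preserves the form (1.1) and shifts $C$ by $d\theta$.

Off the loops, the transition functions define a $U(1)$ bundle. It is trivial, because the complement of the loops has $H_1=0$, and its $H_2$ is generated by small linking spheres, each lying in one patch. So there is a single potential $A$ of the form (1.1) on this complement. The flux $\Phi_i$ is the limit of $\oint C$ along parallel copies of $\gamma_i$.

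Near each point of $\gamma_i$ the field $\mathbf n$ takes every value. The transition functions commute with $n$, so they equal $\pm1$ on the loop. Up to these signs, their logarithms are smooth on a thin tube $T_i$, are proportional to $n$, and form an additive cocycle. A partition of unity removes this cocycle and leaves a single smooth potential $\tilde A$ of the form (1.1) on $T_i$.

The two potentials are related by $U=\exp(\theta n)$, which is defined up to sign. Thus $\oint d\theta=2\pi N_i$ along the tube, with $N_i$ an integer. Since $C=\mathbf n\cdot\tilde{\mathbf A}+d\theta$, equation (5.1) gives $\Phi_i=2\pi N_i$.

Applying Stokes' theorem to the Chern-Simons forms of $A$ and $\tilde A$ expresses $\nu$ as the sum of the winding numbers of $U$ on the $\partial T_i$. Let $\varpi$ be the pull-back by $\mathbf n$ of the area form of $S^2$. We fix the relative orientation of loops and linking spheres so that the overall sign is positive. The integral computed in [6] then becomes

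$$
\nu=\sum_i\frac1{8\pi^2}\int_{\partial T_i}(1-\cos\theta)\,d\theta\wedge\varpi=\sum_im_iN_i ,
$$

since $\cos\theta\,d\theta$ is exact. This proves (B).

For $k\ge2$, statement (C) follows at once. By (A), $\mathbf n$ differs from $\pm\vec x/r$ by a gauge transformation which is smooth across the loops. Hence the only loop is the axis, its charge is $\pm1$, and (1.2) gives (1.3).

The case $k=1$ needs a separate argument, since $\mathbf n$ is no longer unique. Here $\xi\mapsto\psi_A(\xi)$ is an isomorphism, and (2.5) gives $o_A\propto\psi_A(\xi)$ and $Q=0$. So $\mathbf n$ is identified with an orthogonal almost complex structure, whose $(0,1)$ vectors are spanned by $\ell$ and $\ell_\beta$. The derivation of (2.9) applies to smooth fields as well and gives $\kappa=0$, which is the integrability of this structure. Its graph is therefore a complex surface in the twistor space $\mathbb P^3$, away from the fibres over the loops [17].

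The graph has finite volume because the action is finite, so it defines a rectifiable current $T$. By the constancy theorem [18], $\partial T$ is a linear combination of the three-manifolds $\gamma_i\times S^2$. The antipodal map $j$ of the fibres reverses their orientations, so $T+j_*T$ is closed. A closed positive rectifiable current is a holomorphic chain [19], and in $\mathbb P^3$ it is algebraic. This one meets a generic fibre twice, so it is a $j$-invariant quadric.

Such a quadric has even rank, so it is either smooth or a pair of planes meeting in a fibre. In the second case $\mathbf n$ extends continuously to all but one point. There would be no loops, and (1.2) would give $\nu=0$. A smooth $j$-invariant quadric is conformally equivalent to the standard one [17]. That quadric contains the fibres over a round circle, and off the circle its two sheets are the hedgehogs $\pm\vec x/r$. Again there is a single round loop with $m=\pm1$, and (C) is proved.

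## Appendix

We prove the lemma used in (3.5): *the matrix $K(L)$ is invertible for a generic line $L$ tangent to an irreducible algebraic surface $\Sigma\subset\mathbb P^3$.* The method is that of the Grauert-Mülich theorem [20].

Let $\mathcal E$ be the rank two bundle on $\mathbb P^3$ with fibres $(\Delta(z)H)^\perp/\Delta(z)H$. It is trivial on $L$ exactly when $K(L)$ is invertible [10]. Suppose the lemma fails. Then $K$ is singular on all tangent lines, and $\mathcal E|_L=\mathcal O(c)\oplus\mathcal O(-c)$ on a generic one, with $c\ge1$.

**(i) The tangent planes form a two-parameter family.** Otherwise a generic tangent plane would touch $\Sigma$ at least along a curve. Then $K$ would be singular on every line of that plane, including its real line. In particular $\Sigma$ is not a plane, and its tangent lines form a three-parameter family.

**(ii) The subbundles $\mathcal O(c)$ descend to $\mathbb P^3$.** Let $\mathcal F$ be the variety of triples $(z,L,y)$, where $L$ is a generic tangent line at $z$ and $y\in L$. Let $p:\mathcal F\to\mathbb P^3$ be the projection to $y$. The subbundles $\mathcal O(c)$ form a line subbundle $\mathcal S\subset p^*\mathcal E$. Its derivative along the fibres of $p$ is a map

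$$
\ker dp\longrightarrow\mathrm{Hom}(\mathcal S,\,p^*\mathcal E/\mathcal S). \tag{A.1}
$$

On a generic $L$ the target is $\mathcal O(-2c)$. The source is the kernel of the map $\mathcal O^3\to\mathcal O(1)^2$ which sends a deformation of $(z,L)$ to the normal displacement of $L$. This map has rank two at a generic point of $L$. Its rank drops at $y=z$, where all displacements are tangent to $\Sigma$. Its image thus has degree at most one, and its kernel has degree at least $-1$. Since $-1>-2c$, the map (A.1) vanishes.

A generic fibre of $p$ is an open subset of the curve $\{z: y\in T_z\Sigma\}$. This curve is the preimage of a generic hyperplane under the Gauss map, whose image is a surface by (i). It is therefore irreducible by Bertini's theorem [21]. Hence $\mathcal S$ is constant on generic fibres. It comes from a subsheaf $\mathcal O(c')\subset\mathcal E$, which is a subbundle outside a set $\mathcal Y$ of dimension at most one.

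**(iii) The contradiction.** Every point lies on a real line. So the lines through a given point on which $K$ is singular form at most a one-parameter family, and those meeting $\mathcal Y$ form at most a two-parameter family. By (i), a generic tangent line misses $\mathcal Y$. Restricting to it gives $c'=c\ge1$, so $\mathcal E(-1)$ has a non-zero section. This section vanishes on every real line, since $\mathcal E$ is trivial there. The real lines fill $\mathbb P^3$, so the section is zero, and the lemma follows.
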